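# A q-Painlevé VI Reduction of the Autonomous Lattice MKdV Equation and the Classification of Five-Point Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

The similarity constraint that reduces the lattice MKdV equation to a discrete Painlevé equation solved by PVI transcendents is shown to have a one-parameter deformation. The lattice equation itself is not deformed, and its parameters remain constant. The new reduction is the q-Painlevé VI equation with all its parameters. We then classify the non-degenerate, scale-invariant five-point constraints, with arbitrary site-dependent coefficients, that are compatible with the lattice equation. There are exactly three families: an autonomous one, the known PVI family, and the new one. The associated linear problem extends the reduction to q-Garnier systems of every order.

## 1 Introduction

Reductions of integrable lattice equations are a principal source of discrete Painlevé equations. The model case is the lattice MKdV equation

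$$p\,(v_{n,m}v_{n,m+1}-v_{n+1,m}v_{n+1,m+1})=q\,(v_{n,m}v_{n+1,m}-v_{n,m+1}v_{n+1,m+1}),\tag{1.1}$$

with non-zero constants $p,q$, where $p^2\ne q^2$. We write $E,N,W,S$ for the values $v_{n+1,m},v_{n,m+1},v_{n-1,m},v_{n,m-1}$ around $v=v_{n,m}$, and put

$$a=\frac{E-W}{E+W},\qquad b=\frac{N-S}{N+S}.\tag{1.2}$$

Extending [2], Nijhoff, Ramani, Grammaticos and Ohta [1] showed that (1.1) is compatible with the similarity constraint

$$(n+\theta)\,a+(m+\theta')\,b=\mu-\lambda(-1)^{n+m},\tag{1.3}$$

and that the reduced equation is solved by PVI transcendents.

Later work has followed two lines. For autonomous lattice equations, the reduction was extended to Garnier systems [3] and to other equations, cf. [4, 5, 6]. All these solutions are governed by differential equations of Painlevé type. On the other hand, q-Painlevé equations were obtained by letting the lattice parameters vary from site to site. This gives q-PVI [7] and its relatives [8, 9, 10, 11, 13], as well as the q-Garnier system [12]. Nakazono [6] points out that few non-autonomous reductions of autonomous lattice equations are known. To our knowledge none of them is of q-difference type.

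We shall show that the autonomous equation (1.1) does have such reductions. Put

$$r=\frac qp,\quad \rho=\frac1r+r,\quad \sigma=\frac1r-r,\quad k=\frac\rho\sigma,\qquad T=k\,ab+\frac4\sigma\,\frac{EW+NS}{(E+W)(N+S)}.\tag{1.4}$$

Let $\xi=\xi_n=\xi_0+\epsilon n$ and $\eta=\eta_m=\eta_0+\epsilon m$, with $\sinh\xi_n\sinh\eta_m\neq0$ for all $n,m$. At the even sites ($n+m$ even) the new constraint is

$$a\sinh\xi\cosh\eta+b\cosh\xi\sinh\eta+T\sinh\xi\sinh\eta+k\cosh\xi\cosh\eta=\kappa,\tag{1.5a}$$

and at the odd sites it is

$$\cosh\xi-a\sinh\xi=\nu\,(\cosh\eta+b\sinh\eta).\tag{1.5b}$$

Here $\kappa$ and $\nu\ne0$ are constants. Our results are as follows.

- The constraint (1.5) is compatible with (1.1), and (1.3) is its limit as $\epsilon\to0$ (Proposition 3.1).
- The reduced system is the general q-PVI equation, with base $h=e^{-2\epsilon}$ (Proposition 3.2).
- Among non-degenerate five-point constraints, (1.3) and (1.5) are the only compatible ones that are not autonomous up to parity (Proposition 4.1).
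- The reduction is the first member of a hierarchy of q-Garnier reductions of the same equation (Proposition 4.2).

The classification takes up a point left open in [1, §4.1], where it is noted that the coefficients of the constraint could a priori be arbitrary functions of the site. Five-point symmetries were studied in [15], but (1.5) does not come from one. Other compatible constraints, on L-shaped stencils for the lattice potential KdV equation, were recently found by ansatz in [16].

Section 2 reduces compatibility to an identity on one plaquette. Section 3 treats the system (1.5). Section 4 contains the classification and the linear problem.

## 2 Derivation: the Plaquette Scheme

### 2.1 Definitions

Equation (1.1) can be written as

$$\frac{v_{n+i,m+j}}{v_{n,m}}=\frac{p\,v_{n,m+j}-ij\,q\,v_{n+i,m}}{p\,v_{n+i,m}-ij\,q\,v_{n,m+j}},\qquad i,j=\pm1.\tag{2.1}$$

It is invariant under the scalings $v\to cv$ and $v\to c^{(-1)^{n+m}}v$. It also has three reflections:

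- $(n,p)\to(-n,-p)$, which sends $(a,b,T)$ to $(-a,b,-T)$;
- $(m,q)\to(-m,-q)$, which sends $(a,b,T)$ to $(a,-b,-T)$;
- $(n,p)\leftrightarrow(m,q)$, which sends $(a,b,T)$ to $(b,a,-T)$.

By a *constraint* we mean a family of equations $F_{n,m}(E,N,W,S)=0$, where each $F_{n,m}$ is an irreducible homogeneous polynomial of degree one in each argument. These are the irreducible algebraic five-point relations that respect both scalings and determine each outer value uniquely. As in [1, Proposition 4.1], a constraint is *compatible* if indeterminate initial values $v,E,N,W$ at one site extend to a solution on the whole lattice.

By (2.1), the values $v,E,N,S$ at a site are birationally equivalent to the values $v,N,W,S$ at its eastern neighbour. The constraint supplies the missing value, and the vertical direction is similar. Initial data can therefore be transported along any path. Compatibility means that transport around each plaquette is trivial.

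Label the vertices $(n,m)$, $(n+1,m)$, $(n,m+1)$, $(n+1,m+1)$ of a plaquette by $0,1,2,3$, and put

$$t=\frac{v_1}{v_2},\qquad x=\frac{v_0}{v_3}=\frac{t-r}{1-rt}.$$

Each of the four adjacent plaquettes carries one further unknown, for which we may take either of its diagonal ratios. The constraint at a vertex relates two of these unknowns by a Möbius map depending on $t$. This gives four *corner maps*: $K_0$ from west to south, $K_1$ from south to east, $K_2$ from west to north, and $K_3$ from north to east. They are all invertible precisely when the polynomials are irreducible and involve all four arguments. The constraint is compatible if and only if, on every plaquette,

$$K_1K_0\propto K_3K_2.\tag{2.2}$$

### 2.2 Basic Relations

Introduce

$$\ell=\frac{\rho-t-t^{-1}}{\sigma},\qquad d=\frac{t-t^{-1}}{\sigma}.\tag{2.3}$$

The functions $1,\ell,d$ are linearly independent, and

$$d^2=\ell^2-2k\ell+1,\qquad x+x^{-1}+\rho=\frac\sigma\ell,\qquad x-x^{-1}=\frac{\sigma d}{\ell}.\tag{2.4}$$

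Let $W$ be the western neighbour of vertex 0. Inserting $v_3$ and $v_{n-1,m+1}$ from (2.1) into $a_2$ gives

$$\sigma a_2=-\rho a_0+\frac{2(v_2^2-v_1W)}{v_2(v_1+W)}=-\rho a_0+\frac{1+a_0}{t}-t(1-a_0).$$

This is the first of the following relations, and the others follow by the reflections:

$$\ell a_0=-a_2-d,\qquad \ell a_3=-a_1-d,\qquad \ell b_0=b_1+d,\qquad \ell b_3=b_2+d.\tag{2.5}$$

The quantity $4(EW+NS)/((E+W)(N+S))$ equals $t(1-a)(1+b)+t^{-1}(1+a)(1-b)$ at vertex 0. At vertex 1 it equals $x(1+a)(1+b)+x^{-1}(1-a)(1-b)$. In particular $T_0=\ell(a_0b_0-1)+d(b_0-a_0)+k$. Using (2.4), (2.5) and the reflections, we obtain

$$\begin{gathered}\ell(T_0+k)=1-a_2b_1,\qquad \ell(T_3+k)=1-a_1b_2,\\ \ell(T_i+k)=1+a_ib_i+d(a_i+b_i)\qquad(i=1,2).\end{gathered}\tag{2.6}$$

Now consider constraints of the form

$$\alpha a+\beta b+\gamma+gT=0,\tag{2.7}$$

with site-dependent coefficients. Write $c=\gamma-kg$ and $\Psi=g+c\ell-(\alpha-\beta)d$. We take $a_2,b_1,a_1,b_2$ as the west, south, east and north unknowns. By (2.5) and (2.6), the four constraints on a plaquette are

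$$\beta_0b_1-\alpha_0a_2-g_0a_2b_1+\Psi_0=0,\tag{2.8a}$$

$$\beta_3b_2-\alpha_3a_1-g_3a_1b_2+\Psi_3=0,\tag{2.8b}$$

$$\ell(\alpha_ia_i+\beta_ib_i+c_i)+g_i\,[1+a_ib_i+d(a_i+b_i)]=0\qquad(i=1,2).\tag{2.8c}$$

## 3 The Lattice q-Painlevé System

### 3.1 Compatibility and the Limit to PVI

For (1.5a) we have $\alpha-\beta=\sinh(\xi-\eta)$ and $c=k\cosh(\xi-\eta)-\kappa$. From (2.4) we have $1-k\ell\pm d=2\ell x^{\pm1}/\sigma$. Hence, on a plaquette whose vertex 0 is even, (2.8a) becomes

$$(\cosh\xi_n-a_2\sinh\xi_n)(\cosh\eta_m+b_1\sinh\eta_m)=R(x),\tag{3.1}$$

where

$$R(x)=\frac{e^{\xi_n-\eta_m}x+e^{\eta_m-\xi_n}x^{-1}+\sigma\kappa}{x+x^{-1}+\rho}.$$

In the same way (2.8b) becomes

$$(\cosh\xi_{n+1}-a_1\sinh\xi_{n+1})(\cosh\eta_{m+1}+b_2\sinh\eta_{m+1})=R(x).$$

The function $R$ is the same, because $\xi-\eta$ is unchanged. At each odd site let $f$ be the common value of the two sides of (1.5b). Both equations then read

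$$f_1f_2=\nu R(x),\tag{3.2}$$

which proves (2.2). The corner maps are invertible since $R\not\equiv0$. The reflection $(m,q,\eta)\to(-m,-q,-\eta)$ preserves (1.5) and exchanges the two kinds of plaquette, so (2.2) holds everywhere.

Now put

$$\xi=\epsilon(n+\theta),\quad \eta=\epsilon(m+\theta'),\quad \kappa=k+\epsilon(\mu-\lambda),\quad \nu=1-\epsilon(\mu+\lambda).$$

The terms of order zero in (1.5) cancel, and those of order $\epsilon$ give (1.3). We have shown the following.

**Proposition 3.1.** *The constraint (1.5) is compatible with the autonomous equation (1.1). It contains the similarity constraint (1.3), with all its parameters, as a limit.*

**Remark 3.1.** For generic parameters, (1.5a) is not the vanishing of a five-point symmetry. Let $X(v,E,N,W,S)$ be the rational characteristic of such a symmetry. In the linearised equation on a plaquette, only the term at vertex 0 involves both the west and the south unknown. Hence $\partial_W\partial_SX=0$, and the four plaquettes around a site give $X=X'(v,E,W)+X''(v,N,S)$.

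If $X$ vanished on (1.5a), then $X'$ would be constant on each conic in the $(E,W)$-plane obtained by fixing $N$ and $S$. Because of the term $EW+NS$, these conics form a two-parameter family. So $X'$ would be independent of $E$ and $W$, which forces $X\equiv0$.

### 3.2 Connection with q-PVI

At an odd site, the definition of $f$ gives

$$\frac WE=-\frac{f-e^{-\xi}}{f-e^{\xi}},\qquad \frac SN=-\frac{f-\nu e^{\eta}}{f-\nu e^{-\eta}}.\tag{3.3}$$

We follow the odd sites along an anti-diagonal, and denote the step $(n,m)\to(n+1,m-1)$ by a bar. Define

$$y=e^{-\xi}f,\qquad z=\frac WN,\qquad \tau=e^{\eta-\xi},\qquad u=e^{-\xi-\eta},\qquad \sigma\kappa=\chi+\chi^{-1}.$$

Then $\bar\tau=h\tau$, $\bar u=u$ and $\bar z=S/E$. Moreover $\bar z$ is the variable $x$ of the plaquette that contains both odd sites. The product of the two equations (3.3), and (3.2) on that plaquette, give

$$z\bar z=\frac{(y-u\tau)(y-\nu\tau)}{(y-1)(y-u\nu)},\qquad y\bar y=u\nu\,\frac{(\bar z+e^{-\epsilon}\chi\tau)(\bar z+e^{-\epsilon}\chi^{-1}\tau)}{(\bar z+r)(\bar z+r^{-1})}.\tag{3.4}$$

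The q-PVI equation of Jimbo and Sakai [7], with base $h$, is

$$z\bar z=\mathsf b_3\mathsf b_4\frac{(y-\mathsf a_1\tau)(y-\mathsf a_2\tau)}{(y-\mathsf a_3)(y-\mathsf a_4)},\qquad y\bar y=\mathsf a_3\mathsf a_4\frac{(\bar z-\mathsf b_1\tau)(\bar z-\mathsf b_2\tau)}{(\bar z-\mathsf b_3)(\bar z-\mathsf b_4)},$$

where $\mathsf b_1\mathsf b_2/(\mathsf b_3\mathsf b_4)=h\,\mathsf a_1\mathsf a_2/(\mathsf a_3\mathsf a_4)$. Scaling $y$, $z$ and $\tau$ achieves $\mathsf a_3=1$, $\mathsf b_3\mathsf b_4=1$ and $\mathsf a_1\mathsf a_2=\mathsf a_3\mathsf a_4$. The result is exactly (3.4), with $r^2=\mathsf b_3/\mathsf b_4$. Conversely, by (3.3) the pair $(y,z)$ at one site determines $E:N:W:S$.

**Proposition 3.2.** *Modulo the two scalings, the system (1.1), (1.5) is equivalent to q-PVI. Every q-PVI equation with non-zero parameters and $\mathsf b_3\ne\mathsf b_4$ arises in this way, for generic initial $\tau$.*

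## 4 Integrability Aspects

### 4.1 Classification of Compatible Constraints

Consider an arbitrary quadratic constraint

$$F=A\,EN+B\,WS+C\,ES+D\,WN+G\,EW+H\,NS,\tag{4.1}$$

with site-dependent coefficients. At vertex 0, the corner map from $W/N$ to $S/E$ is

$$K_0=\begin{pmatrix}-D-Gt&-At\\ Bt&Ht+Ct^2\end{pmatrix},\qquad \det K_0=-t^2\Lambda,\tag{4.2}$$

where $\Lambda=DH\,t^{-1}+CD+GH-AB+CG\,t$.

We regard the entries as binary quadratics, and $\delta=t^2\Lambda$ as a binary quartic. It vanishes at $t=0$ and $t=\infty$. The other vertices give matrices of the same kind, with $t$ replaced by $x$, $1/x$ or $1/t$.

We call a constraint **non-degenerate** if two conditions hold:

1. Each $F_{n,m}$ is quadratic with $ABCD\neq0$.
2. On each plaquette, the quartics $\delta$ of adjacent vertices have no common zero.

The first condition says that the four monomials of (1.3) are all present. The use of such determinants, and of a non-degeneracy assumption on them, is modelled on the classification of quad-equations in [18].

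Assume from now on that the constraint is non-degenerate and compatible.

**The form of the constraint.** No $K_i$ vanishes at any $t\in\mathbb P^1$, and adjacent ones are never singular together. Neither side of (2.2) can therefore vanish, so the two sides differ by a constant factor. Taking determinants and using coprimality gives

$$\delta_0\propto\delta_3,\qquad \delta_1\propto\delta_2.\tag{4.3}$$

At $t=0$ the matrices $K_1,K_2$ are invertible, while $K_0,K_3$ have rank one. By (4.2), the image of $K_0$ is the point $v_1/v_{n,m-1}=0$. By symmetry, the image of $K_3$ is the point $v_1/v_{n+2,m+1}=0$. Equation (2.2) says that $K_1$ maps the first point to the second.

Since also $v_1/v_2=0$, the constraint at vertex 1 admits the configuration in which the ratios of $v_1$ to three of its diagonal neighbours vanish. By (2.1) this configuration is $(E,N,W,S)\propto(q,p,-q,-p)$. The same argument at $t=\infty$ gives the configuration $(p,q,-p,-q)$.

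Every $F_{n,m}$ thus vanishes at both points, which means

$$G=H,\qquad A+B-C-D=\rho\,G.$$

This four-dimensional space is spanned by $(E+W)(N+S)$ times $a,b,1,T$. So the constraint has the form (2.7), with

$$A,B=\gamma+kg\pm(\alpha+\beta),\qquad C,D=c\pm(\alpha-\beta),\qquad G=H=4g/\sigma.$$

Substitution gives $\Lambda_0=4(\alpha_0\beta_0-g_0\Psi_0)$. At $x=0,\infty$ we have $\ell=0$, $d=\mp1$ and $\Lambda_0=4(\alpha_0\pm g_0)(\beta_0\mp g_0)$. As $\delta_1$ vanishes at these two points, non-degeneracy implies

$$\alpha^2\ne g^2,\qquad\beta^2\neq g^2\qquad\text{at every site}.\tag{4.4}$$

The zero of $\delta_0$ at $t=0$ is multiple exactly when $g_0=0$, and similarly at the other vertices. By (4.3), whether $g$ vanishes depends only on the parity of the site. After a translation of the lattice, three cases remain.

**Case 1: $g\ne0$ everywhere.** In the variables of (2.8), and for any values of the $g_i$, the corner maps are

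$$K_0=\begin{pmatrix}\alpha_0&-\Psi_0\\-g_0&\beta_0\end{pmatrix},\qquad K_1=\begin{pmatrix}-g_1d-\beta_1\ell&-g_1-c_1\ell\\ g_1&g_1d+\alpha_1\ell\end{pmatrix},$$

$$K_3=\begin{pmatrix}\beta_3&\Psi_3\\g_3&\alpha_3\end{pmatrix},\qquad K_2=\begin{pmatrix}-g_2d-\alpha_2\ell&-g_2-c_2\ell\\ g_2&g_2d+\beta_2\ell\end{pmatrix}.$$

The product $K_1K_0$ equals

$$\begin{pmatrix}g_1(g_0-\alpha_0d)+\ell(g_0c_1-\alpha_0\beta_1)&(g_1d+\beta_1\ell)\Psi_0-\beta_0(g_1+c_1\ell)\\ g_1(\alpha_0-g_0d)-\ell g_0\alpha_1&-g_1(g_0-\alpha_0d)+\ell(\beta_0\alpha_1-g_1c_0)\end{pmatrix}.\tag{4.5}$$

The product $K_3K_2$ is given by the same formula with the indices $0,1$ replaced by $3,2$, with one exception. The coefficients of $\ell$ on the diagonal become $g_2c_3-\beta_3\alpha_2$ and $\alpha_3\beta_2-g_3c_2$.

The four determinants are constant multiples of $\Lambda_0,\ell^2\Lambda_1,\Lambda_3,\ell^2\Lambda_2$. By (4.3), the factor of proportionality in (2.2) is again constant.

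Normalise $g=1$. The lower left entries show that this factor is 1, and that $\alpha_0=\alpha_3$ and $\alpha_1=\alpha_2$. Interchanging the lattice directions gives $\beta_0=\beta_3$ and $\beta_1=\beta_2$. Now $\Lambda_0$ and $\Lambda_3$ are proportional and have the same non-zero values where $\ell=0$, so $c_0=c_3$. The diagonal entries then give $c_1=c_2$ and

$$g_0\gamma_1-g_1\gamma_0+\beta_0\alpha_1-\alpha_0\beta_1=0.\tag{4.6}$$

Conversely, suppose that the coefficients depend only on the parity and satisfy (4.6), with any values of $g_0,g_1$. Then (4.5) shows that $K_1K_0=K_3K_2$.

In the remaining two cases $g=0$ at the odd sites. By (4.4), the constraint there is a line in the $(a,b)$-plane that is parallel to neither axis. When vertex 0 is even, we use these lines to eliminate $a_1$ and $b_2$. Compatibility then says that (2.8a) is a multiple $\Omega$ of (2.8b). The factor $\Omega$ is constant, because the terms containing $a_2$ or $b_1$ have constant coefficients.

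**Case 2: $g=0$ everywhere.** The argument now applies to every plaquette. The terms in $b_1$ and $a_2$ give

$$\beta_0=\Omega\,\alpha_3\beta_1/\alpha_1,\qquad \alpha_0=\Omega\,\beta_3\alpha_2/\beta_2.$$

Hence $\alpha/\beta$ is a function of $n$ times a function of $m$. We normalise so that $\alpha=\alpha(n)$ and $\beta=\beta(m)$, and then $\Omega=1$. The remaining terms give

$$\alpha(n+1)-\alpha(n)=\beta(m+1)-\beta(m),\qquad\gamma_0=\gamma_3,\qquad\gamma_1=\gamma_2,$$

and these conditions are also sufficient. If the common difference is non-zero we obtain (1.3). Otherwise the coefficients depend only on the parity and satisfy (4.6).

**Case 3: $g\ne0$ exactly at the even sites.** Normalise $g=1$ there. Equations (2.8a) and (2.8b) become

$$(a_2-\beta_0)(b_1+\alpha_0)=\Psi_0-\alpha_0\beta_0,\qquad(a_1-\beta_3)(b_2+\alpha_3)=\Psi_3-\alpha_3\beta_3.$$

For these to be proportional, the line at vertex 1 must pass through $(\beta_3,-\alpha_0)$, and the line at vertex 2 through $(\beta_0,-\alpha_3)$.

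Reflection in $m$ changes the signs of $b$ and of the normalised $\alpha$. It follows that the line at an odd site $(n,m)$ contains all four points $(\beta_{n,m\pm1},-\alpha_{n\pm1,m})$, the two signs being independent. As the line is parallel to neither axis, these points coincide. So at the even sites $\beta$ depends only on $n$, and $\alpha$ only on $m$.

By (4.4) we may write $\beta=\coth\xi_n$ and $\alpha=\coth\eta_m$. The constraint then has the form (1.5), with $\xi_n$, $\eta_m$, $\kappa_{n,m}$ and $\nu_{n,m}\neq0$ still arbitrary. The calculation leading to (3.2) shows that compatibility means $\nu_1R_0=\nu_2R_3$, that is,

$$\nu_1e^{\pm(\xi_n-\eta_m)}=\nu_2e^{\pm(\xi_{n+1}-\eta_{m+1})},\qquad\nu_1\kappa_0=\nu_2\kappa_3.$$

Hence $e^{2(\xi_{n+1}-\xi_n)}=e^{2(\eta_{m+1}-\eta_m)}$ for $n+m$ even, and by reflection for all $n,m$. Since $\xi_n$ and $\eta_m$ are defined modulo $i\pi$, we may take them linear with a common step $\epsilon$. Then $\nu$ and $\kappa$ are constant along both diagonals, and we arrive at (1.5).

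Together with Proposition 3.1, this proves the following.

**Proposition 4.1.** *A non-degenerate constraint is compatible with (1.1) if and only if, up to non-zero factors and a translation of the lattice, it is one of the following:*

*(A) a constraint (2.7) whose coefficients depend only on the parity of the site and satisfy (4.6);*

*(B) the PVI constraint (1.3);*

*(C) the q-PVI constraint (1.5).*

Generic members of (B) and (C) are non-degenerate. Indeed they satisfy $ABCD\neq0$ and (4.4), and when $g=0$ the quartic $\delta$ vanishes only at 0 and $\infty$. Family (A) contains the case $\epsilon=0$ of (C).

**Remark 4.1.** Family (A) has a first integral. Equations (2.5) and (2.6) give $T'-T=a'b-ab'$ for any two neighbouring sites. Thus the vectors $\mathbf u=(a,b,1,T)$ at neighbouring sites are orthogonal for the skew form $u_1u_2'-u_2u_1'+u_3u_4'-u_4u_3'$.

The constraint says that $\mathbf u$ is orthogonal to $\phi=(-\beta,\alpha,-g,\gamma)$, and (4.6) says that $\phi_{\rm even}$ is orthogonal to $\phi_{\rm odd}$. The plane spanned by $\mathbf u$ and $\phi_{\rm odd}$ at an even site is therefore the orthogonal complement of the plane spanned by $\mathbf u'$ and $\phi_{\rm even}$ at any neighbour. So it is the same at all even sites. The level curves of this integral are intersections of two quadrics.

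### 4.2 The Linear Problem and the q-Garnier Hierarchy

Write the spectral parameter of the Lax pair in [1] as $(q^2\zeta-p^2)/(\zeta-1)$. After multiplication by $\zeta-1$, the Lax matrices are

$$L=\begin{pmatrix}p(\zeta-1)&E(\zeta-1)\\[2pt] \dfrac{q^2\zeta-p^2}{v}&\dfrac{pE(\zeta-1)}{v}\end{pmatrix},\qquad M=\begin{pmatrix}q(\zeta-1)&N(\zeta-1)\\[2pt] \dfrac{q^2\zeta-p^2}{v}&\dfrac{qN(\zeta-1)}{v}\end{pmatrix}.$$

Equation (1.1) is equivalent to $L_{n,m+1}M_{n,m}=M_{n+1,m}L_{n,m}$. The values $p^2$ and $q^2$ of the spectral parameter now lie at $\zeta=0$ and $\zeta=\infty$, the fixed points of $\zeta\to h\zeta$. This is why an equation $\psi(h\zeta)=\mathcal A(\zeta)\psi(\zeta)$ can coexist with constant lattice parameters.

Put $\zeta_0=p^2/q^2$. We assume that $h$ is not a root of unity and that $h\zeta_0\ne1$. The following properties are read off directly.

- We have $\det L\propto\zeta(\zeta-1)$ and $\det M\propto\zeta-1$.
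- At $\zeta=1$ both matrices have kernel and image spanned by $e_2=(0,1)$. At $\zeta_0$ both are upper triangular.
- The matrix $L(0)$ has kernel $(E,-p)$ and image $(v,p)$. The leading coefficient of $L$ maps $(N,-q)$ and $(S,q)$ to multiples of $(v_{n+1,m+1},-q)$ and $(v_{n+1,m-1},q)$, with these values given by (2.1).
- The leading coefficient of $M$ has kernel $(N,-q)$ and image $(v,q)$. The matrix $M(0)$ acts in the corresponding way on $(E,-p)$ and $(W,p)$.

Fix $J\ge1$. A *state* consists of a number $v\ne0$ and a polynomial $2\times2$ matrix $\mathcal A(\zeta)$ of degree $J+1$, subject to these conditions:

- The first column of $\mathcal A$ vanishes at $\zeta_0$.
- At an even site the second column vanishes at $1$. At an odd site the first row vanishes at $1/h$.

A state also includes an ordering of the eigenvectors of $\mathcal A(0)$ and of the leading coefficient $\mathcal A_\infty$. We write them as $(E,-p),(W,p)$ and $(N,-q),(S,q)$, which defines $E,W,N,S$.

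The east and north steps are

$$(v,\mathcal A)\to\big(E,\ \varpi L(h\zeta)\mathcal A(\zeta)L(\zeta)^{-1}\big),\qquad(v,\mathcal A)\to\big(N,\ \varpi M(h\zeta)\mathcal A(\zeta)M(\zeta)^{-1}\big).\tag{4.7}$$

Here $\varpi=1$ at even sites and $\varpi=(\zeta-1)/(h\zeta-1)$ at odd sites. These are Schlesinger transformations of the usual kind, cf. [7, 14, 17].

**The steps map states to states.** No pole appears at $0$ and the degree does not grow at $\infty$, because the relevant kernels are eigenvectors. The condition at $\zeta_0$ is preserved. From an even site, the pole at $1$ cancels since $\mathcal A(1)e_2=0$, and the new first row vanishes at $1/h$. From an odd site, $L(1)\mathcal A(1/h)=0$ cancels the pole of $\varpi$, and $(\zeta-1)L^{-1}$ annihilates $e_2$ at $\zeta=1$. The same holds for $M$.

After the east step, the new $W$ is the old $v$, and the new $N,S$ are given by (2.1). The north step is analogous. The eigenvalues, labelled by their eigenvectors, change as follows.

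- The east step multiplies those of $E$, $N$ and $S$ by $h$.
- The north step multiplies that of $S$ by $h$.
- At odd sites, the factor $\varpi$ also divides those of $N$ and $S$ by $h$.

For given eigenvectors, the conditions on a state are linear. So the states of either parity form irreducible varieties, and these have the same dimension. Each step is injective, hence birational. The two steps commute, by the zero-curvature relation. A generic state (one outside countably many proper subvarieties) therefore generates a solution of (1.1) on the whole lattice.

**The solution determines $\mathcal A$.** Let a generic $\mathcal A$ and another $\mathcal A'$ at an even site give the same solution. Then $\mathcal B=\mathcal A^{-1}\mathcal A'$ evolves by $\mathcal B\to L\mathcal BL^{-1}$, and it is regular at $\zeta=0$ at every site.

The ratio of the eigenvalues of $\mathcal A(0)$ is not a power of $h$. Hence $\mathcal A=\Phi(h\zeta)\Theta\Phi(\zeta)^{-1}$, with $\Theta$ diagonal and $\Phi$ an invertible formal power series whose first column at 0 is $(E,-p)$. The east step replaces $\Phi$ by $L\Phi\,{\rm diag}(\zeta^{-1},1)$. Regularity for all $n\in\mathbb Z$ thus forces $\Phi^{-1}\mathcal B\Phi$ to be diagonal.

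Suppose that $\mathcal B$ is not scalar. Scale its traceless part to a polynomial matrix $\mathcal B_0$ with coprime entries. Then $\mathcal B_0=\Phi\,{\rm diag}(\omega,-\omega)\Phi^{-1}$ with $\omega(0)\neq0$, and

$$\mathcal A\mathcal B_0\mathcal A^{-1}=\frac{\omega(\zeta)}{\omega(h\zeta)}\,\mathcal B_0(h\zeta).$$

So $\omega(\zeta)/\omega(h\zeta)$ is rational. The zeros of odd order of the polynomial $\omega^2$ then form a finite $h$-invariant set not containing 0, and this set must be empty.

It follows that $\mathcal B_0$ has a polynomial eigenvector $\varphi$ with coprime entries. It satisfies $\mathcal A\varphi=P(\zeta)\varphi(h\zeta)$ for a polynomial $P$ dividing $\det\mathcal A$. Compare the two sides at $0$ and $\infty$. The ratio of an eigenvalue of $\mathcal A(0)$ to one of $\mathcal A_\infty$ must be a product of zeros of $\det\mathcal A$, up to sign and a power of $h$.

This fails for generic $\mathcal A$. Indeed, left multiplication by a constant unimodular matrix varies these ratios, while preserving $\det\mathcal A$ and the conditions on an even state. Hence $\mathcal B$ is scalar.

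**The case $J=1$.** Introduce the involutions

$$\mathcal P=\frac1{E+W}\begin{pmatrix}W-E&2EW/p\\2p&E-W\end{pmatrix},\qquad\mathcal Q=\frac1{N+S}\begin{pmatrix}S-N&2NS/q\\2q&N-S\end{pmatrix},$$

which fix $(W,p)$ and $(S,q)$ respectively. Up to a common factor, $\mathcal A(0)=\varrho\,e^{\xi\mathcal P}$ and $\mathcal A_\infty=e^{-\eta\mathcal Q}$. By the rules for the eigenvalues, $\xi$ and $\eta$ increase by $\epsilon$ under the east and north steps respectively. The number $\varrho$ depends only on the parity, with $\varrho_{\rm odd}=e^\epsilon\varrho_{\rm even}$.

Put $\mathcal D={\rm diag}(r,r^{-1})$. At an even site,

$$\mathcal A=\big(\zeta e^{-\eta\mathcal Q}-\varrho r\,e^{\xi\mathcal P}\mathcal D\big)\,{\rm diag}(\zeta-\zeta_0,\ \zeta-1).$$

The first factor has determinant $\zeta^2-\varrho r\zeta\,{\rm tr}(e^{\eta\mathcal Q}e^{\xi\mathcal P}\mathcal D)+\varrho^2r^2$. Its zeros are unchanged by (4.7), so the trace is the same at all even sites. The traces of $\mathcal D$, $\mathcal P\mathcal D$, $\mathcal Q\mathcal D$ and $\mathcal Q\mathcal P\mathcal D$ are $\sigma k$, $\sigma a$, $\sigma b$ and $\sigma T$. Hence the equation

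$${\rm tr}\big(e^{\eta\mathcal Q}e^{\xi\mathcal P}\mathcal D\big)=\sigma\kappa$$

is precisely (1.5a).

At an odd site, $\mathcal A_{11}=(\mathcal A_\infty)_{11}(\zeta-\zeta_0)(\zeta-1/h)$. Evaluating this at $\zeta=0$ gives (1.5b), with $\nu=\zeta_0e^\epsilon/\varrho_{\rm even}$. Finally, $v,E,N,W,S,\xi,\eta,\varrho$ can be prescribed freely at one even site.

**Proposition 4.2.** *For every $J\ge1$, a generic state generates through (4.7) a solution of the autonomous equation (1.1), and this solution determines $\mathcal A$ up to a scalar factor. For $J=1$ these are the generic solutions of (1.1), (1.5), and (4.7) is the compatibility condition of the associated linear problem.*

Modulo scalars and diagonal conjugation, which only rescales the solution, $\mathcal A$ has $4J+2$ parameters. Of these, $2J+2$ are the eigenvalues at $0,\infty$ and the zeros of the determinant. The other $2J$ are coordinates on the phase space of Sakai's q-Garnier system [14]. A generic q-Garnier matrix can be put in the form of an even state by scaling $\zeta$ and a constant conjugation. The ratio of two zeros of its determinant then plays the role of $p^2/q^2$.

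## 5 Conclusions

The PVI reduction of the lattice MKdV equation is a limit of a q-PVI reduction of the same autonomous equation, and the latter extends to q-Garnier systems of every order. The new constraint shows that compatibility is a strictly wider notion than invariance under a five-point symmetry.

In the non-degenerate class, compatibility alone leads to a Painlevé equation or to a first integral. This supports the conjecture in [1] that single-valuedness on the lattice implies singularity confinement. We have not classified the degenerate constraints, nor written the constraints for $J\ge2$ explicitly in terms of $v$.
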